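\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\fol}{{\mathcal F}}
\newcommand{\psl}{{\rm PSL}\,(2,{\mathbb C})}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\bP}{{\mathbf P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Foliations with many harmonic currents]{Minimal holomorphic foliations with a continuum of harmonic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F75, 37A; Secondary 32U40, 60B15.}

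\begin{abstract}
In every dimension at least~$5$ we construct a compact complex manifold with a nonsingular holomorphic foliation by curves which has only dense leaves and carries a continuum of extremal positive foliated harmonic currents, none of them closed. This solves a problem of Dinh and Sibony. The currents are completely classified: they correspond to the invariant measures of the geodesic flow of a closed hyperbolic $3$-manifold. We also show that unique ergodicity, which is generic for foliations on $\CP^2$, fails on a non-empty open set of foliations on $\CP^k$, for every $k\geq 5$ and in every degree $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of positive harmonic currents that a holomorphic foliation by curves can carry when the ambient dimension exceeds~$2$. These currents describe how the leaves are distributed on average. They exist in great generality \cite{Garnett}, \cite{BS}, and a foliation is called {\it uniquely ergodic}\, if it has only one of them up to a constant factor.

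On surfaces, uniqueness is the rule. Fornaess and Sibony \cite{FS} proved it for foliations on $\CP^2$ with hyperbolic singularities and no invariant algebraic curve. Dinh, Nguyen and Sibony \cite{DNS} extended it to foliations on compact K\"ahler surfaces with hyperbolic singularities and no positive foliated closed current. By a theorem of Deroin and Kleptsyn \cite{DK}, a nonsingular minimal foliation on any compact complex surface is uniquely ergodic unless it has a transversely invariant measure. Much less is known in higher dimensions, where the holonomy is no longer conformal. Lequen \cite{Lequen} obtained unique ergodicity for a class of foliations on $\CP^3$ with an invariant plane.

In the other direction, Fornaess, Sibony and Wold \cite{FSW} used Furstenberg's skew products \cite{Fu61} to build a minimal lamination with uncountably many extremal currents. Their currents are {\it closed}, and their lamination lives on a Cauchy-Riemann manifold. Smooth minimal foliations of real manifolds with several harmonic measures appear in \cite{Deroin}. Starting from \cite{FSW}, Dinh and Sibony asked for a minimal {\it holomorphic foliation on a compact complex manifold}\, with uncountably many extremal harmonic currents that are {\it not closed}, see \cite[Problem~7.1]{DS}. Three other questions from their list were recently answered by Chen \cite{Chen}. Our main result solves this problem, with foliations that have no singular points and whose currents can all be listed.

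\vspace{0.2cm}

\noindent {\bf Theorem A}. {\sl Let $k\geq 5$ and let $X$ be a closed oriented hyperbolic $3$-manifold. There is a compact complex manifold $M$ of dimension~$k$, with a nonsingular holomorphic foliation by curves $\fol$, such that:
\begin{itemize}
\item[(a)] Every leaf of $\fol$ is dense in $M$.
\item[(b)] No non-zero positive foliated current of $\fol$ is closed.
\item[(c)] The convex set of normalised positive foliated harmonic currents of $\fol$ is affinely homeomorphic to the set of probability measures on the unit tangent bundle $T^1X$ that are invariant under the geodesic flow.
\item[(d)] The extremal currents form a dense subset of this convex set, and this subset has the cardinality of the continuum.
\end{itemize}
}

\vspace{0.1cm}

The manifolds in Theorem~A are not K\"ahler. It is therefore natural to ask separately whether the theorem of Fornaess and Sibony holds for generic foliations on projective spaces of higher dimension. Our second result shows that it does not.

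\vspace{0.2cm}

\noindent {\bf Theorem B}. {\sl Let $k\geq 5$ and $d\geq 2$. Set $m=\lfloor (k+1)/3\rfloor$ and $N=(d-1)^{m-1}+m-1$, so that $N\geq d$. There is a non-empty open set $\mathcal U$ of foliations by curves of degree~$d$ on $\CP^k$ such that:
\begin{itemize}
\item Every foliation in $\mathcal U$ carries $N$ non-zero positive foliated harmonic currents with pairwise disjoint supports.
\item Almost every foliation in $\mathcal U$ has only hyperbolic singularities, no invariant algebraic curve, and no non-zero positive foliated closed current.
\end{itemize}
}

\vspace{0.1cm}

Our constructions do not cover dimensions~$3$ and~$4$. They also do not decide whether Theorem~A has an analogue on K\"ahler manifolds, since the foliations in Theorem~B are not minimal.

The proof of Theorem~A starts from the method of Alkateeb and Rebelo \cite{AR}. They suspend a Kleinian group, obtain a minimal set from its limit set, and see that the resulting harmonic current is not closed because the group preserves no measure on $\CP^1$. In their setting a single group governs both the leaves and the currents, and the minimal set carries only one current. We give the two tasks to two commuting groups. A cocompact Kleinian group is used to build the fiber of the suspension, and the leaves are dense because its limit set is the whole sphere. The holonomy is a dense group of affine maps. Its translations are needed for minimality, but they are contracted along typical paths in the leaves, so they impose no invariance on the currents. For $k=5$, the foliation $\fol$ projects onto a Riccati foliation.

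Several other ideas are borrowed. Stationary measures are built from flows by induction from a parabolic subgroup in Nevo and Zimmer \cite{NZ}, and a correspondence with flow-invariant measures appears in Gorodnik, Li and Sert \cite{GLS}. In those constructions the closed invariant sets of the flow survive, so that minimality is lost. The limit hyperplanes of Lemma~\ref{hyperplane} are a complex instance of the recurrence on affine Grassmannians studied by Benoist and Bru\`ere \cite{BB}. Theorem~B relies on the leafwise gradient flow of Alvarez and Deroin \cite{AD} and on an estimate of Gehlawat \cite{Gehlawat}.

The paper is organised as follows. Section~\ref{suspensions} translates the harmonic currents of a suspension into equivariant families of measures. Section~\ref{projective}, which is independent of the others, contains the examples on $\CP^k$ and the proof of Theorem~B. In Section~\ref{minimal} we construct the foliations of Theorem~A and prove statement~(a). The remaining statements are proved in Section~\ref{currents}.

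\vspace{0.1cm}

\noindent {\bf Terminology}. All currents have bidimension $(1,1)$. A current $T$ is {\it harmonic}\, if $i\partial\overline\partial T=0$, and {\it foliated}\, if $T\wedge\alpha=0$ for every local holomorphic $1$-form $\alpha$ vanishing on the leaves. A positive foliated harmonic current is {\it extremal}\, if it spans an extremal ray of the cone of all such currents. A foliation is {\it minimal}\, if all its leaves are dense. Currents and measures carry the weak topology, and $\Prob(Z)$ is the set of Borel probability measures on $Z$.

\section{Suspensions and boundary maps}\label{suspensions}

Let $R=\D/\Gamma$ be a compact Riemann surface of genus at least~$2$, where $\Gamma\simeq\pi_1(R)$. Let $Z$ be a compact connected complex manifold and $\rho:\Gamma\to{\rm Aut}(Z)$ a homomorphism. The {\it suspension}\, of $\rho$ is the compact complex manifold
$$
M=(\D\times Z)/\Gamma ,\qquad \gamma\cdot(t,z)=(\gamma t,\rho(\gamma)z),
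$$
with the nonsingular foliation $\fol$ whose leaves are the images of the discs $\D\times\{z\}$. It is minimal exactly when every orbit of $\rho(\Gamma)$ is dense in $Z$. The case $Z=\CP^1$ gives the Riccati foliations without invariant fibers.

We identify currents on $M$ with $\Gamma$-invariant currents on $\D\times Z$. Fix an area form of total area~$1$ on $R$. A positive foliated harmonic current is {\it normalised}\, if it takes the value~$1$ on the pull-back of this form to $M$. Let $d\xi$ be the normalised Lebesgue measure on $S^1=\partial\D$ and $P(t,\xi)$ the Poisson kernel.

\begin{defi}
A {\it boundary map}\, is a measurable map $\xi\mapsto\nu_\xi$ from $S^1$ to $\Prob(Z)$, considered up to null sets, such that $\nu_{\gamma\xi}=\rho(\gamma)_*\nu_\xi$ for all $\gamma\in\Gamma$ and almost all $\xi$.
\end{defi}

The following description of harmonic currents is classical. We include the proof because the exact form of the correspondence will be used.

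\begin{prop}\label{dictionary}
The formula
\begin{equation}\label{poisson}
\langle T,\theta\rangle=\int_{S^1}\int_Z\Big(\int_{\D\times\{z\}}P(t,\xi)\,\theta\Big)\,d\nu_\xi(z)\,d\xi ,
\end{equation}
where $\theta$ is a test form on $\D\times Z$, defines an affine bijection between boundary maps and normalised positive foliated harmonic currents. Every non-zero positive foliated harmonic current is a multiple of a normalised one. If $T$ is closed, then its boundary map is almost everywhere constant.
\end{prop}

\begin{proof}
The current defined by~(\ref{poisson}) is positive and foliated. It is harmonic because $P(\cdot,\xi)$ is a harmonic function. It is $\Gamma$-invariant because the measures $\nu_t=\int P(t,\xi)\nu_\xi\,d\xi$ satisfy $\nu_{\gamma t}=\rho(\gamma)_*\nu_t$.

Conversely, let $T$ be positive, foliated and harmonic. Write the restriction of a test form $\theta$ to the leaves as $\chi(t,z)\,dA(t)$, where $dA$ is the Euclidean area form. Since $T$ is positive and foliated, $\langle T,\theta\rangle=\int\chi\,d\tau$ for a positive Radon measure $\tau$ on $\D\times Z$.

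Let $\psi\in C^\infty(Z)$. Testing $i\partial\overline\partial T=0$ on functions of the form $\chi_1(t)\psi(z)$ shows that the projection of $\psi\tau$ to $\D$ is a harmonic distribution. By Weyl's lemma it equals $h_\psi\,dA$ with $h_\psi$ harmonic. For each $t$, the functional $\psi\mapsto h_\psi(t)$ is linear and positive, so it is a measure $\nu_t$ on $Z$. We then have $d\tau=d\nu_t(z)\,dA(t)$, and the invariance of $T$ gives $\nu_{\gamma t}=\rho(\gamma)_*\nu_t$. In particular $\nu_t(Z)$ is a harmonic function on $R$, hence a constant. This constant is positive if $T\neq0$, and it equals~$1$ exactly when $T$ is normalised.

Assume that $T$ is normalised. The functions $h_\psi$ are bounded, so Fatou's theorem, applied to a countable dense set of functions $\psi$, shows that $\nu_t$ has a non-tangential limit $\nu_\xi\in\Prob(Z)$ at almost every $\xi$. These limits form a boundary map, and it is the only one with $\nu_t=\int P(t,\xi)\nu_\xi\,d\xi$.

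Finally, suppose that $T$ is closed. Testing $dT=0$ on forms $\psi(z)\beta$, where $\beta$ is a test $1$-form on $\D$, shows that every $h_\psi$ is constant. Hence so is $\nu_\xi$.
\end{proof}

Boundary maps are easier to handle as functions of a random walk. Given a probability measure $\mu$ on $\Gamma$, let $\Omega=\Gamma^{\N}$ carry the product measure $\bP=\mu^{\N}$. For $\omega=(\gamma_1,\gamma_2,\ldots)$ and $\gamma\in\Gamma$ we write
$$
\sigma\omega=(\gamma_2,\gamma_3,\ldots),\qquad \gamma\omega=(\gamma,\gamma_1,\gamma_2,\ldots).
$$
A measurable map $\Phi$ from $\Omega$ to a standard Borel $\Gamma$-space is {\it equivariant}\, if $\Phi(\gamma\omega)=\gamma\Phi(\omega)$ for all $\gamma$ and almost all $\omega$. We use the discretisation of Brownian motion due to Furstenberg and to Lyons and Sullivan.

\begin{theorem}[\cite{Fu71}, \cite{LS}; see also \cite{Kai}, \cite{BL}]\label{discretisation}
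There is a probability measure $\mu$ on $\Gamma$, positive at every element and with finite first moment for the word length, with the following properties.
\begin{itemize}
\item For almost every $\omega$, the sequence $\gamma_1\cdots\gamma_j(0)$ converges to a point $\xi(\omega)\in S^1$, and the law of $\xi(\omega)$ is $d\xi$.
\item The space $(S^1,d\xi)$ is the Poisson boundary of $(\Gamma,\mu)$. In particular, the equivariant maps on $\Omega$ are, up to null sets, the maps $\omega\mapsto\Psi(\xi(\omega))$ with $\Psi$ measurable and almost everywhere equivariant on $S^1$.
\end{itemize}
\end{theorem}

We fix this measure $\mu$ from now on. Together, Proposition~\ref{dictionary} and Theorem~\ref{discretisation} identify the normalised positive foliated harmonic currents of $\fol$ with the {\it equivariant families}\, $\omega\mapsto\nu_\omega\in\Prob(Z)$.

\section{Examples on projective spaces and Theorem~B}\label{projective}

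A foliation of degree~$d$ on $\CP^k$ is induced by a homogeneous polynomial vector field $v$ of degree~$d$ on $\C^{k+1}$, and its leaves are the projections of the non-radial orbits of $v$. We first show that certain invariant planes trap a leaf in a way that survives perturbation. We then give vector fields with many such planes.

\subsection{Leaves trapped near a plane}

Let $J=(x_1^d,x_2^d,x_0^d)$ be the Jouanolou vector field on $\C^3$, with $d\geq2$. Subscripts $t$ and $\bar t$ denote derivatives with respect to the complex time of an orbit. The next statement is due to Alvarez and Deroin \cite{AD} for $d=2$ and to Gehlawat \cite[Sections~4 and~5]{Gehlawat} for all $d$.

\begin{theorem}[\cite{AD}, \cite{Gehlawat}]\label{PB}
There is a smooth function $f:\C^3\setminus\{0\}\to\R$ with $f(\lambda x)=f(x)+\log|\lambda|$ for all $\lambda\in\C^*$ such that, along the orbits of $J$, we have $f_{t\bar t}>|f_{tt}|$ wherever $f_t=0$.
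\end{theorem}

\begin{defi}
Let $v_0$ be a homogeneous polynomial vector field of degree~$d$ on $\C^{k+1}$. A projective plane $\Pi\subset\CP^k$ is a {\it Jouanolou plane}\, of $v_0$ if there are linear coordinates $(x,y)\in\C^3\times\C^{k-2}$ in which $\Pi=\{y=0\}$ and $v_0(x,y)-(J(x),0)$ vanishes to order at least~$2$ along $\{y=0\}$.
\end{defi}

\begin{prop}\label{trapping}
Let $\Pi$ be a Jouanolou plane of $v_0$ and let $U$ be a neighbourhood of $\Pi$. Every homogeneous polynomial vector field $v$ of degree~$d$ close enough to $v_0$ has a non-radial orbit whose projection to $\CP^k$ has its closure in $U$.
\end{prop}

\begin{proof}
Regard $f$ as a function of $(x,y)$ that depends only on $x$. Given $v$, let $v_y$ be its $y$-component, take derivatives along the orbits of $v$, and set
$$
r=\frac{\|y\|}{e^{f}},\qquad a=\frac{|f_t|}{e^{(d-1)f}},\qquad b=\frac{f_{t\bar t}-|f_{tt}|}{e^{2(d-1)f}},\qquad c=\frac{\|v_y\|}{(e^{f})^{d}}.
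$$
These functions descend to $\CP^k\setminus\{x=0\}$, and they are jointly continuous in the point and in $v$. The tubes $\{r\leq\varepsilon\}$ form a basis of compact neighbourhoods of $\Pi$.

On $\{a\neq0\}$, let $\Phi_s$ be the real flow along the orbits of $v$ given by $dt/ds=1/(2f_t)$. Along this flow, $df/ds=1$ and
$$
\frac{d}{ds}\log|f_t|={\rm Re}\,\frac{f_{tt}}{2f_t^2}+\frac{f_{t\bar t}}{2|f_t|^2}.
$$
Consequently
\begin{equation}\label{rates}
\frac{d}{ds}\log a\geq\frac{b}{2a^2}-(d-1),\qquad \frac{d}{ds}\log r\leq\frac{c}{2ar}-1 ,
\end{equation}
the second inequality holding where $r>0$.

We next find a starting disc. The function $Jf$ satisfies $Jf(\lambda x)=\lambda^{d-1}Jf(x)$, so it has no continuous logarithm on the simply connected space $\C^3\setminus\{0\}$. Hence it vanishes at some point $x^*$. The vector $J(x^*)$ is not radial: it is non-zero, and $J(x^*)=\lambda x^*$ would give $Jf(x^*)=\lambda/2$.

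Let $q_v(t)$ be the solution of $v$ with $q_v(0)=(x^*,0)$. By Theorem~\ref{PB}, the function $f(q_{v_0}(t))$ has a critical point at $0$ and has positive definite Hessian on some closed disc $\{|t|\leq t_0\}$. Fix a number $f_0$ slightly larger than $f(x^*)$, and put
$$
\Delta_v=\{t\,:\,|t|\leq t_0,\ f(q_v(t))\leq f_0\}.
$$
For $v$ close to $v_0$, this is a compact convex neighbourhood of $0$ contained in $\{|t|<t_0\}$, and $f_t\neq0$ on its boundary.

Now we choose constants, first for $v=v_0$. By Theorem~\ref{PB} and the compactness of $\Pi$, there are $\beta>0$ and $a_0>0$ such that $b>\beta$ on $\Pi\cap\{a\leq a_0\}$. Decrease $a_0$ so that $\beta>2(d-1)a_0^2$ and so that $a>a_0$ on $q_{v_0}(\partial\Delta_{v_0})$. Since $\Pi$ is a Jouanolou plane, we have $c=O(r^2)$. So we can choose $\varepsilon>0$ such that $\{r\leq\varepsilon\}\subset U$ and such that the following hold for $v=v_0$:
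\begin{itemize}
\item[(1)] $b>\beta$ on $\{r\leq\varepsilon,\ a\leq a_0\}$;
\item[(2)] $c<a_0\varepsilon$ on $\{r\leq\varepsilon\}$;
\item[(3)] $r<\varepsilon$ on $q_v(\Delta_v)$, and $a>a_0$ on $q_v(\partial\Delta_v)$.
\end{itemize}
By compactness these conditions persist for $v$ close to $v_0$, and $v$ remains non-radial at $(x^*,0)$. Fix such a $v$.

By~(\ref{rates}), (1) and~(2), the region $K=\{r\leq\varepsilon,\ a\geq a_0\}$ is forward invariant under $\Phi_s$: within $K$, the function $a$ strictly increases where $a=a_0$, and $r$ strictly decreases where $r=\varepsilon$. The flow on $K$ is defined for all $s\geq0$, because $K$ has compact projection and $df/ds=1$. Let $\mathcal O$ be the orbit of $v$ through $(x^*,0)$, with its topology as a Riemann surface, and let
$$
S=q_v(\Delta_v)\ \cup\ \bigcup_{s\geq0}\Phi_s\big(q_v(\partial\Delta_v)\big)\ \subset\ \mathcal O .
$$
By~(3), we have $S\subset\{r\leq\varepsilon\}$.

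The set $S$ is open in $\mathcal O$, because the flow crosses the curve $q_v(\partial\Delta_v)$ transversely and outwards. It is also closed. Indeed, $f$ is bounded above along any sequence of $S$ that converges in $\mathcal O$, and each set $S\cap\{f\leq f_1\}$ is a compact subset of $\mathcal O$. Since $\mathcal O$ is connected, $S=\mathcal O$. Thus the projection of $\mathcal O$ lies in the compact subset $\{r\leq\varepsilon\}$ of $U$.
\end{proof}

\subsection{Vector fields with many Jouanolou planes}

We replace each variable of $J$ by a vector, and the power map by an endomorphism with many superattracting fixed points.

\begin{ex}\label{manyplanes}
Let $m$ and $N$ be as in Theorem~B. Define $F:\C^m\to\C^m$ by
$$
F_0(u)=u_0^d,\qquad F_i(u)=\frac{d\,u_iu_0^{d-1}-u_i^d}{d-1}\quad(1\leq i\leq m-1).
$$
Consider the $(d-1)^{m-1}$ vectors $(1,\zeta_1,\ldots,\zeta_{m-1})$ with $\zeta_i^{d-1}=1$, together with the $m-1$ vectors $\lambda e_1,\ldots,\lambda e_{m-1}$, where $\lambda$ is a fixed solution of $\lambda^{d-1}=1-d$. These $N$ vectors span distinct lines. For each of them, say $p$, direct substitution shows that $F(p)=p$ and that the differential $DF(p)$ has image $\C p$.

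By Euler's identity $DF(p)p=d\cdot p$, so the kernel $K_p$ of $DF(p)$ is a complement of $\C p$. For $x\in\C$ and $y\in K_p$, the polynomial $F(xp+y)-x^dp$ therefore vanishes to order at least~$2$ along $\{y=0\}$.

Write $\C^{k+1}=(\C^m)^3\times\C^{k+1-3m}$ and set
$$
v_0(X_0,X_1,X_2,Y)=\big(F(X_1),F(X_2),F(X_0),0\big).
$$
It follows that, for each of the $N$ vectors $p$, the subspace $\{(x_0p,x_1p,x_2p,0)\}$ defines a Jouanolou plane $\Pi_p$ of $v_0$. These $N$ planes are pairwise disjoint in $\CP^k$.
\end{ex}

\begin{proof}[Proof of Theorem~B]
Choose pairwise disjoint neighbourhoods $U_p$ of the planes of Example~\ref{manyplanes}, and an open neighbourhood of $v_0$ in which Proposition~\ref{trapping} applies to all of them. The vector fields that induce a foliation of degree~$d$ with finitely many singular points form a dense open set. Let $\mathcal U$ consist of the foliations induced by those lying in the chosen neighbourhood. It is non-empty and open.

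Every foliation in $\mathcal U$ has, for each $p$, a leaf whose closure lies in $U_p$. When the singular set is finite, the closure of any leaf supports a non-zero positive foliated harmonic current. This is the existence theorem of Berndtsson and Sibony \cite{BS}, see also \cite{FSsurvey}. The first assertion follows.

Almost every foliation of degree $d\geq2$ on $\CP^k$ has only hyperbolic singularities and no invariant algebraic curve \cite[Main Theorem]{GN}. By a theorem of Brunella \cite{Brunella}, such a foliation has no non-zero positive foliated closed current. This gives the second assertion.
\end{proof}

\section{Affine functions and minimal foliations}\label{minimal}

We now turn to Theorem~A. Put $n=k-3\geq2$ and let
$$
G={\rm SL}\,(n,\C)\ltimes\C^n
$$
act on $\C^n$ by affine maps. The linear part of $g\in G$ is denoted by $L_g$. Let $V$ be the space of linear forms on $\C^n$ and let $E$ be the set of non-constant affine functions on $\C^n$. The group $G$ acts on them by
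$$
g\cdot v=v\circ L_g^{-1},\qquad g\cdot\varphi=\varphi\circ g^{-1}.
$$
Since $n\geq2$, the action on $E$ is transitive.

Let $B\subset\psl$ be the group of affine maps of $\C$, that is, the stabiliser of $\infty\in\CP^1$. It acts on $E$ by $\varphi\mapsto b\circ\varphi$. This action commutes with that of $G$, and it makes $\varphi\mapsto[d\varphi]$ a holomorphic principal $B$-bundle $E\to\Pp(V)$.

Write $X=\Lambda\backslash\mathbb H^3$, where $\Lambda\subset\psl$ is a cocompact Kleinian group. The compact complex threefold $W=\Lambda\backslash\psl$ carries a right action of $B$. The fiber of our suspension is the associated bundle
$$
Z=(W\times E)/B,\qquad [wb,\varphi]=[w,b\circ\varphi].
$$
The projection $\pi:Z\to\Pp(V)$ is a holomorphic bundle with fiber $W$, so $Z$ is a compact connected complex manifold of dimension $n+2$. The group $G$ acts holomorphically on it by $g[w,\varphi]=[w,g\cdot\varphi]$, and $\pi$ is equivariant.

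For $\varphi\in E$, the map $\iota_\varphi(w)=[w,\varphi]$ identifies $W$ with the fiber of $\pi$ over $[d\varphi]$. For $g\in G$ and $b\in B$, these maps satisfy
\begin{equation}\label{iota}
g\circ\iota_\varphi=\iota_{g\cdot\varphi},\qquad \iota_{b\circ\varphi}(w)=\iota_\varphi(wb).
\end{equation}

It remains to choose the holonomy. The connected Lie group $G$ is generated by finitely many real one-parameter subgroups, and each of them has a dense subgroup with two generators. So $G$ has a dense finitely generated subgroup. The fundamental group of a closed orientable surface surjects onto the free group whose rank is its genus. Hence, for $R=\D/\Gamma$ of large enough genus, there is a homomorphism
$$
\rho:\Gamma\to G\quad\mbox{with dense image.}
$$
Fix any such $\rho$ and let $(M,\fol)$ be the suspension of the resulting action on $Z$. The dimension of $M$ is $n+3=k$.

\begin{prop}\label{dense}
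The foliation $\fol$ is minimal.
\end{prop}

\begin{proof}
The limit set of $\Lambda$ is all of $\CP^1=\psl/B$, so every orbit of $\Lambda$ in $\CP^1$ is dense. Equivalently, $wB$ is dense in $W$ for every $w\in W$.

Since $G$ is transitive on $E$, the $G$-orbit of a point $[w,\varphi]$ contains $[w,b\circ\varphi']=\iota_{\varphi'}(wb)$ for all $\varphi'\in E$ and $b\in B$. This orbit is therefore dense in every fiber of $\pi$. As $\rho(\Gamma)$ is dense in $G$, the closure of a $\rho(\Gamma)$-orbit contains a $G$-orbit, so it equals $Z$.
\end{proof}

The second feature of this action is that almost every path of the random walk singles out an affine hyperplane of $\C^n$. For $\omega=(\gamma_1,\gamma_2,\ldots)\in\Omega$, put $g_j=\rho(\gamma_1\cdots\gamma_j)$. The action of $\Gamma$ on $V$ has dense image in ${\rm SL}\,(V)$, so it is strongly irreducible and proximal. Since $\mu$ has full support and finite first moment, Furstenberg's theory of random matrix products applies and gives the following.

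\begin{theorem}[{see \cite[Chapter~4]{BQ}}]\label{furstenberg}
There is a unique probability measure $\kappa$ on $\Pp(V)$ with $\kappa=\sum_\gamma\mu(\gamma)\rho(\gamma)_*\kappa$. Moreover:
\begin{itemize}
\item[(1)] The measure $\kappa$ gives no mass to projective hyperplanes.
\item[(2)] There is an equivariant map $\ell:\Omega\to\Pp(V)$, with law $\kappa$, such that $(g_j)_*\kappa$ converges almost surely to the Dirac mass at $\ell(\omega)$.
\item[(3)] The number $\lambda_1=\sum_\gamma\mu(\gamma)\int\log\big(\|\rho(\gamma)\cdot v\|/\|v\|\big)\,d\kappa([v])$ is positive.
\end{itemize}
\end{theorem}

We regard $\ell(\omega)$ as a line in $V$.

\begin{lemma}\label{hyperplane}
For almost every $\omega$ and every non-zero $v\in\ell(\omega)$, the limit
$$
\varphi_{\omega,v}(x)=\lim_{j\to\infty}v\big(x-g_j(0)\big)
$$
exists and defines an element of $E$ with differential $v$. For $c\in\C^*$ and $\gamma\in\Gamma$ we have
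\begin{equation}\label{phi}
\varphi_{\omega,cv}=c\,\varphi_{\omega,v},\qquad \varphi_{\gamma\omega,\,\rho(\gamma)\cdot v}=\rho(\gamma)\cdot\varphi_{\omega,v}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v_j=g_j^{-1}\cdot v=v\circ L_{g_j}$. By equivariance, $v_j\in\ell(\sigma^j\omega)$. Hence $\log\|v_j\|-\log\|v_{j+1}\|=\chi(\sigma^j\omega)$, where
$$
\chi(\omega)=\log\frac{\|\rho(\gamma_1)\cdot v'\|}{\|v'\|},\qquad 0\neq v'\in\ell(\sigma\omega).
$$
The function $\chi$ is integrable by the moment condition. Its integral is $\lambda_1$, because $\gamma_1$ and $\ell(\sigma\omega)$ are independent. Birkhoff's ergodic theorem now gives $j^{-1}\log\|v_j\|\to-\lambda_1$ almost surely.

Next put $b_j=\rho(\gamma_j)(0)\in\C^n$. The quantity $\log^+\|\rho(\gamma)(0)\|$ is at most a constant times the word length of $\gamma$, so the moment condition also gives $j^{-1}\log^+\|b_j\|\to0$ almost surely. Since
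$$
v\big(g_{j+1}(0)\big)-v\big(g_j(0)\big)=v\big(L_{g_j}b_{j+1}\big)=v_j(b_{j+1})
$$
and $\lambda_1>0$, these differences decay exponentially. So the limit exists.

The first identity in~(\ref{phi}) is clear. For the second, write $g=\rho(\gamma)$. The products associated with $\gamma\omega$ are the elements $gg_j$, and
$$
(g\cdot v)\big(x-gg_j(0)\big)=v\big(g^{-1}(x)-g_j(0)\big).
$$
Letting $j\to\infty$ gives the identity.
\end{proof}

\section{Classification of the harmonic currents}\label{currents}

We keep the notation of Section~\ref{minimal}. For $c\in\C^*$, let $R_c:W\to W$ be right multiplication by the element $z\mapsto cz$ of $B$. Let $\mathcal I$ be the compact convex set of probability measures on $W$ that are invariant under every $R_c$. By~(\ref{iota}) and~(\ref{phi}), the maps $\iota_{\omega,v}=\iota_{\varphi_{\omega,v}}$ identify $W$ with the fiber $\pi^{-1}(\ell(\omega))$ and satisfy
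\begin{equation}\label{frames}
\iota_{\omega,cv}=\iota_{\omega,v}\circ R_c,\qquad \iota_{\gamma\omega,\,\rho(\gamma)\cdot v}=\rho(\gamma)\circ\iota_{\omega,v}.
\end{equation}
Thus this identification is canonical up to the maps $R_c$. The translations of $B$, which were needed in Proposition~\ref{dense}, no longer appear.

For $\eta\in\mathcal I$, define
$$
\nu^\eta_\omega=(\iota_{\omega,v})_*\eta,\qquad 0\neq v\in\ell(\omega).
$$
By~(\ref{frames}), this measure does not depend on $v$, and the family $\nu^\eta_\omega$ is equivariant. It is measurable because $v$ can be chosen measurably. Let $T_\eta$ be the corresponding normalised positive foliated harmonic current.

\begin{lemma}\label{injective}
The map $\eta\mapsto T_\eta$ is affine, injective and continuous.
\end{lemma}

\begin{proof}
It is affine by construction. The current $T_\eta$ determines $\nu^\eta_\omega$ almost everywhere, and $\nu^\eta_\omega$ determines $\eta$ because $\iota_{\omega,v}$ is an embedding. This proves injectivity. If $\eta_i\to\eta$, then $\nu^{\eta_i}_\omega\to\nu^\eta_\omega$ for almost every $\omega$. Dominated convergence in~(\ref{poisson}) then gives $T_{\eta_i}\to T_\eta$.
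\end{proof}

To show that there are no other currents we need two lemmas.

\begin{lemma}\label{dirac}
Every equivariant family $\nu_\omega\in\Prob(Z)$ is almost surely supported on $\pi^{-1}(\ell(\omega))$.
\end{lemma}

\begin{proof}
By equivariance, the measure $\int\pi_*\nu_\omega\,d\bP(\omega)$ satisfies the equation that characterises $\kappa$, so it equals $\kappa$. Since $\nu_\omega=(g_j)_*\nu_{\sigma^j\omega}$, the conditional expectation of $\pi_*\nu_\omega$ given $\gamma_1,\ldots,\gamma_j$ is $(g_j)_*\kappa$. By the martingale convergence theorem these measures converge almost surely to $\pi_*\nu_\omega$. By Theorem~\ref{furstenberg}(2) they converge to the Dirac mass at $\ell(\omega)$.
\end{proof}

The next lemma is proved by the classical argument of Choquet and Deny. We abbreviate $L_{\rho(\gamma)}$ to $L_\gamma$.

\begin{lemma}\label{liouville}
Let $h:\C^n\setminus\{0\}\to\R$ be bounded, and assume that the functions $x\mapsto h(cx)$, $c\in\C^*$, form an equicontinuous family. If
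\begin{equation}\label{mean}
h(x)=\sum_{\gamma\in\Gamma}\mu(\gamma)\,h(L_\gamma^{-1}x)\quad\mbox{for all }x,
\end{equation}
then $h$ is constant.
\end{lemma}

\begin{proof}
We first note a maximum principle. If a bounded continuous solution of~(\ref{mean}) attains its supremum at a point $y$, then it attains it at every point $L_\gamma^{-1}y$, because $\mu(\gamma)>0$. These points are dense in $\C^n\setminus\{0\}$, so the solution is constant.

Fix $c\in\C^*$ and let $S=\sup_x\,[h(cx)-h(x)]$. Choose points $r_iy_i$, with $r_i>0$ and $\|y_i\|=1$, along which this supremum is approached. After passing to a subsequence, $y_i$ converges to a point $y$ and, by the Arzel\`a-Ascoli theorem, the functions $h(r_i\,\cdot)$ converge locally uniformly to a bounded continuous function $h_\infty$. By dominated convergence, $h_\infty$ satisfies~(\ref{mean}).

The function $h_\infty(cx)-h_\infty(x)$ also satisfies~(\ref{mean}). It is at most $S$ everywhere and equals $S$ at $y$, so it is identically $S$. Then $h_\infty(c^jy)-h_\infty(y)=jS$ for all $j$, and boundedness forces $S=0$.

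Thus $h(cx)\leq h(x)$ for all $x$ and $c$. Applying this to $c^{-1}$ as well shows that $h$ is invariant under $\C^*$. So $h$ attains its supremum, and the maximum principle shows that it is constant.
\end{proof}

\begin{prop}\label{surjective}
Every normalised positive foliated harmonic current of $\fol$ equals $T_\eta$ for some $\eta\in\mathcal I$.
\end{prop}

\begin{proof}
Let $\nu_\omega$ be the equivariant family of the given current. By Lemma~\ref{dirac}, for almost every $\omega$ and every non-zero $v\in\ell(\omega)$ there is a unique $\eta_{\omega,v}\in\Prob(W)$ with $\nu_\omega=(\iota_{\omega,v})_*\eta_{\omega,v}$. From~(\ref{frames}) we obtain
\begin{equation}\label{eta}
\eta_{\omega,v}=(R_c)_*\eta_{\omega,cv},\qquad \eta_{\gamma\omega,\,\rho(\gamma)\cdot v}=\eta_{\omega,v}.
\end{equation}

Let $x\in\C^n\setminus\{0\}$. By Theorem~\ref{furstenberg}(1), for almost every $\omega$ there is a unique form $v(\omega,x)\in\ell(\omega)$ that takes the value~$1$ at $x$. Fix a continuous function $\psi:W\to\R$ and put
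$$
Y_x(\omega)=\int_W\psi\,d\eta_{\omega,v(\omega,x)},\qquad h(x)=\int_\Omega Y_x\,d\bP .
$$

\vspace{0.1cm}

\noindent {\it Claim}. The function $h$ is constant.

\vspace{0.1cm}

\noindent {\it Proof of the Claim}. We check the hypotheses of Lemma~\ref{liouville}. Clearly $|h|\leq\|\psi\|_\infty$. We have $v(\gamma\omega,x)=\rho(\gamma)\cdot v(\omega,L_\gamma^{-1}x)$, so the second identity in~(\ref{eta}) gives
\begin{equation}\label{Y}
Y_x(\gamma\omega)=Y_{L_\gamma^{-1}x}(\omega).
\end{equation}
Integrating in $\omega$ and $\gamma$ yields~(\ref{mean}).

For equicontinuity, set $\delta(c)=\|\psi\circ R_c-\psi\|_\infty$. This is a bounded continuous function on $\C^*$ with $\delta(1)=0$. By the first identity in~(\ref{eta}), the integrals of $\psi$ against $\eta_{\omega,v}$ and $\eta_{\omega,cv}$ differ by at most $\delta(c)$. For any non-zero $v\in\ell(\omega)$, the form $v(\omega,cx')$ is the product of $v(\omega,cx)$ by $v(x)/v(x')$. Therefore
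$$
|h(cx)-h(cx')|\leq\int_{\Pp(V)}\delta\Big(\frac{v(x)}{v(x')}\Big)\,d\kappa([v]).
$$
The right-hand side does not depend on $c$. It tends to $0$ as $x'\to x$, by Theorem~\ref{furstenberg}(1) and dominated convergence. So Lemma~\ref{liouville} applies.\qed

\vspace{0.1cm}

By~(\ref{Y}), the conditional expectation of $Y_x$ given $\gamma_1,\ldots,\gamma_j$ is $h(L_{g_j}^{-1}x)$. The Claim and the martingale convergence theorem show that $Y_x$ is almost surely equal to the constant value of $h$. Now let $\psi$ range over a countable dense subset of $C(W)$. We obtain a single measure $\eta\in\Prob(W)$ such that, for every $x$,
$$
\eta_{\omega,v(\omega,x)}=\eta\quad\mbox{for almost every }\omega .
$$
Apply this to $x$ and to $x/c$. Since $v(\omega,x/c)=c\,v(\omega,x)$, the first identity in~(\ref{eta}) gives $\eta=(R_c)_*\eta$. Hence $\eta\in\mathcal I$ and $\nu_\omega=\nu^\eta_\omega$ almost surely.
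\end{proof}

\begin{proof}[Proof of Theorem~A]
Statement~(a) is Proposition~\ref{dense}.

For~(b), suppose that a non-zero positive foliated current is closed. It is then harmonic, and we may normalise it. By Proposition~\ref{dictionary} its equivariant family is constant. Lemma~\ref{dirac} then forces $\ell$ to be constant, which contradicts Theorem~\ref{furstenberg}(1).

For~(c), Lemma~\ref{injective} and Proposition~\ref{surjective} show that $\eta\mapsto T_\eta$ is a continuous affine bijection from the compact set $\mathcal I$ onto the set of normalised positive foliated harmonic currents. It is therefore a homeomorphism. Now $W$ is the bundle of oriented orthonormal frames of $X$. Its quotient by the circle $\{R_c:|c|=1\}$ is $T^1X$, and the maps $R_{e^s}$, $s\in\R$, induce the geodesic flow on this quotient. A measure on $T^1X$ has a unique lift to $W$ that is invariant under the circle. So the projection identifies $\mathcal I$, affinely and homeomorphically, with the set of invariant probability measures of the geodesic flow.

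For~(d), the extremal currents correspond under~(c) to the ergodic measures. The geodesic flow of $X$ is a transitive Anosov flow, so by Sigmund's theorem \cite{Sigmund} the measures carried by single closed orbits are dense among its invariant probability measures. The extreme points of a compact metrisable convex set form a $G_\delta$, so the ergodic measures form a dense $G_\delta$. The convex set in question has more than one point, hence no isolated points, and a dense $G_\delta$ in it has the cardinality of the continuum. This completes the proof of Theorem~A.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc M. Alkateeb \& J. Rebelo}, Examples of harmonic foliated currents and singular Levi-flats on the projective plane, arXiv preprint, (2023).

\bibitem{AD} {\sc A. Alvarez \& B. Deroin}, Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e~$2$, arXiv:2303.09313.

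\bibitem{BL} {\sc W. Ballmann \& F. Ledrappier}, Discretization of positive harmonic functions on Riemannian manifolds and Martin boundary, {\it S\'emin. Congr.}, {\bf 1}, Soc. Math. France, (1996), 77-92.

\bibitem{BB} {\sc Y. Benoist \& C. Bru\`ere}, Recurrence on affine Grassmannians, {\it Ergodic Theory Dynam. Systems}, {\bf 39}, (2019), 3207-3223.

\bibitem{BQ} {\sc Y. Benoist \& J.-F. Quint}, {\it Random walks on reductive groups}, Springer, Cham, 2016.

\bibitem{BS} {\sc B. Berndtsson \& N. Sibony}, The $\overline{\partial}$-equation on a positive current, {\it Invent. Math.}, {\bf 147}, (2002), 371-428.

\bibitem{Brunella} {\sc M. Brunella}, Inexistence of invariant measures for generic rational differential equations in the complex domain, {\it Bol. Soc. Mat. Mexicana}, {\bf 12}, (2006), 43-49.

\bibitem{Chen} {\sc Z. Chen}, Answers to three problems in Dinh-Sibony's list on holomorphic foliation theory, arXiv:2610.00228.

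\bibitem{Deroin} {\sc B. Deroin}, Non unique-ergodicity of harmonic measures: smoothing Samuel Petite's examples, in {\it Differential geometry}, World Scientific, 2009.

\bibitem{DK} {\sc B. Deroin \& V. Kleptsyn}, Random conformal dynamical systems, {\it Geom. Funct. Anal.}, {\bf 17}, (2007), 1043-1105.

\bibitem{DNS} {\sc T.-C. Dinh, V.-A. Nguyen \& N. Sibony}, Unique ergodicity for foliations on compact K\"ahler surfaces, {\it Duke Math. J.}, {\bf 171}, (2022), 2627-2698.

\bibitem{DS} {\sc T.-C. Dinh \& N. Sibony}, Some open problems on holomorphic foliation theory, {\it Acta Math. Vietnam.}, {\bf 45}, (2020), 103-112; arXiv:1807.05640.

\bibitem{FSsurvey} {\sc J.E. Fornaess \& N. Sibony}, Riemann surface laminations with singularities, {\it J. Geom. Anal.}, {\bf 18}, (2008), 400-442.

\bibitem{FS} {\sc J.E. Fornaess \& N. Sibony}, Unique ergodicity of harmonic currents on singular foliations of $\mathbb P^2$, {\it Geom. Funct. Anal.}, {\bf 19}, (2010), 1334-1377.

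\bibitem{FSW} {\sc J.E. Fornaess, N. Sibony \& E.F. Wold}, Examples of minimal laminations and associated currents, {\it Math. Z.}, {\bf 269}, (2011), 495-520.

\bibitem{Fu61} {\sc H. Furstenberg}, Strict ergodicity and transformation of the torus, {\it Amer. J. Math.}, {\bf 83}, (1961), 573-601.

\bibitem{Fu71} {\sc H. Furstenberg}, Random walks and discrete subgroups of Lie groups, in {\it Advances in probability and related topics}, Vol.~1, Dekker, New York, (1971), 1-63.

\bibitem{Garnett} {\sc L. Garnett}, Foliations, the ergodic theorem and Brownian motion, {\it J. Funct. Anal.}, {\bf 51}, (1983), 285-311.

\bibitem{Gehlawat} {\sc S. Gehlawat}, Structural stability of the Jouanolou foliations in every degree, arXiv:2609.35597.

\bibitem{GN} {\sc S. Gehlawat \& V.-A. Nguyen}, Generic singularities of holomorphic foliations by curves on $\mathbb P^n$, arXiv:2409.06052.

\bibitem{GLS} {\sc A. Gorodnik, J. Li \& C. Sert}, Stationary measures for ${\rm SL}_2(\mathbb R)$-actions on homogeneous bundles over flag varieties, arXiv preprint, (2022).

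\bibitem{Kai} {\sc V. Kaimanovich}, Discretization of bounded harmonic functions on Riemannian manifolds and entropy, in {\it Potential theory (Nagoya, 1990)}, de Gruyter, Berlin, (1992), 213-223.

\bibitem{Lequen} {\sc F. Lequen}, Unique ergodicity for singular holomorphic foliations of $\mathbb P^3(\mathbb C)$ with an invariant plane, arXiv:2212.01531.

\bibitem{LS} {\sc T. Lyons \& D. Sullivan}, Function theory, random paths and covering spaces, {\it J. Differential Geom.}, {\bf 19}, (1984), 299-323.

\bibitem{NZ} {\sc A. Nevo \& R. Zimmer}, Homogenous projective factors for actions of semi-simple Lie groups, {\it Invent. Math.}, {\bf 138}, (1999), 229-252.

\bibitem{Sigmund} {\sc K. Sigmund}, On the space of invariant measures for hyperbolic flows, {\it Amer. J. Math.}, {\bf 94}, (1972), 31-37.

\end{thebibliography}
\end{document}
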